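# A 2D integrable system with gyroscopic forces and a quartic second invariant

Claude

*Autonomous unpublished manuscript*

**Abstract.** Yehia's 21-parameter master system (2006) and his 16-parameter system (2012) have a second integral quartic in the velocities, and both are time-reversible. We construct an irreversible system with 23 parameters that has a quartic integral on every energy level. It reduces to the master system when two parameters vanish. One of them introduces gyroscopic forces and places no restriction on the rest. The other also extends the system of 2012 to a reversible system with 17 parameters.

Among the special cases is a charged particle in the Euclidean plane that unites the systems of Inozemtsev (1989) and of Dorizzi, Grammaticos, Ramani and Winternitz (1985), and has no second integral of degree below four. Other cases live on the sphere or describe a rigid body.

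## 1 Introduction

### 1.1 Historical

Explicit systems with a quartic integral have been rare ever since Kovalevskaya's top [1]. Hietarinta [2] surveyed the early examples in the plane. Elliptic potentials of type $B_2$ were found by Inozemtsev [3] and classified by Ochiai and Oshima [4]. Families on the sphere were built by Hadeler and Selivanova [5] and by Valent [6].

Yehia [7] reduced the reversible problem to one nonlinear equation and derived from it the *master system*. In [8] he added a product term to its generating function. This gave a 16-parameter system, at the price of four of the original constants. Yehia and Hussein [9] worked through a wider polynomial ansatz and found twelve more families, with 7 to 16 parameters. Solutions of another kind appear in [10].

Much less is known in the presence of gyroscopic (magnetic) forces. Quadratic integrals are treated in [11, 12]. The quartic examples known to me are mainly connected with the rigid body, such as those of Sokolov [13], Yehia and Elmandouh [14] and Elmandouh [15]. I have found no irreversible counterpart of the master system in the literature. The main purpose of this article is to give one.

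### 1.2 Construction of integrable systems

We use isometric coordinates $\xi,\eta$ and a fictitious time $\tau$, with $'=d/d\tau$. Letter subscripts denote partial derivatives. A *restricted* integral is one that is conserved on the zero level of energy.

For a function $F(\xi,\eta)$ put $u=F_{\xi\xi}$, $v=F_{\eta\eta}$, $G=F_{\xi\eta}$. By [7, 8], the Lagrangian $\frac12(\xi'^2+\eta'^2-u-v)$ has the restricted integral

$$I=(\xi'^2+u)^2-2G\xi'\eta'-2S,\qquad 2S_\xi=2vG_\eta+G(u+v)_\eta,\quad 2S_\eta=2uG_\xi+G(u+v)_\xi,\tag{1}$$

whenever $F$ satisfies the *resolving equation*

$$\mathcal R(F):=(Gu_\xi+2uG_\xi)_\xi-(Gv_\eta+2vG_\eta)_\eta=0.\tag{2}$$

Parameters that enter the potential linearly are called *energy-like*. They are used to pass to systems integrable on all energy levels.

### 1.3 Known and new forms of solutions

Let $d\xi=A(p)^{-1/4}dp$ and $d\eta=B(q)^{-1/4}dq$, where $A,B$ are quartics with the same leading coefficient. Apart from functions of one variable, $F$ equals $\nu pq$ for the master system. For the system of [8] it equals $\nu pq+Np^2q^2$, and $A,B$ have to be even.

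We make two changes. We add a gyroscopic term with a parameter $k$. We also replace $pq$ by $-\varepsilon^{-1}\log(1-\varepsilon pq)$, a form suggested by the elliptic potentials of [3, 4], and let $A,B$ have degree eight.

Section 2 proves a criterion for a quartic integral in the irreversible case. Section 3 solves its conditions explicitly.

## 2 Irreversible dynamics

### 2.1 Conditions for a quartic integral

For smooth functions $w\neq0$, $u$, $v$ of $\xi,\eta$ define

$$\begin{gathered}r=w_\xi/w,\quad r_2=(\partial_\xi+3r)r,\quad r_3=(\partial_\xi+2r)r_2,\quad r_4=(\partial_\xi+r)r_3,\\ u_1=(\partial_\xi+2r)u,\qquad u_2=(\partial_\xi+r)u_1.\end{gathered}\tag{3}$$

Define $s,s_2,s_3,s_4,v_1,v_2$ in the same way, using $\eta$ and $v$. A star denotes the exchange $\xi\leftrightarrow\eta$, $r\leftrightarrow s$, $u\leftrightarrow v$, and $\langle f\rangle=f+f^*$.

**Theorem 1.** *Let $k,K$ be constants. On a simply connected domain, let $w\ne0$, $g$, $u$, $v$ satisfy*

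$$r_\eta=s_\xi=Kw,\qquad r_4=s_4,\tag{4}$$

$$g_\xi=-\tfrac23k^2ws_3,\qquad g_\eta=-\tfrac23k^2wr_3,\tag{5}$$

$$u_\eta=(wg)_\xi,\qquad v_\xi=(wg)_\eta,\qquad u_2=v_2.\tag{6}$$

*Then the Lagrangian*

$$L=\tfrac12(\xi'^2+\eta'^2)+k(w_\xi\eta'-w_\eta\xi')-\tfrac12\Phi,\qquad \Phi=u+v+k^2w^2\langle r_2-r^2\rangle,\tag{7}$$

*has the restricted integral*

$$I=X^2-2G\pi_1\pi_2+2k(m\pi_2-m^*\pi_1)-2S.\tag{8}$$

*Here $\pi_1=\xi'-kw_\eta$ and $\pi_2=\eta'+kw_\xi$ are the momenta,*

$$X=\pi_1^2-2kw_\xi\pi_2+P,\qquad P=u+k^2w^2r_2,\qquad G=wg+k^2Kw^3,$$

$$m=wu_1+k^2w^3\big(\tfrac13r_3+2rs_2+4Kws\big),$$

*and $S$ is a primitive of the closed form $\sigma^*d\xi+\sigma\,d\eta$, where*

$$\begin{aligned}\sigma={}&\tfrac12wgu_1+\tfrac12w^2sg^2\\&+k^2\Big[w^2\big(su_2-\tfrac23s_3u-r_2v_1\big)+w^3g\big(\tfrac16r_3+rs_2\big)+Kw^3\big(\tfrac32u_1-4rv+4wsg\big)\Big]\\&+k^4\Big[w^4\big(\tfrac13sr_4+2sr_2s_2-r_2s_3-2sr_2^2\big)+Kw^5\big(38rs^2-4rr_2+\tfrac12r_3-rs_2\big)+\tfrac{23}2K^2w^6s\Big].\end{aligned}\tag{9}$$

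**Proof.** Once derivatives are eliminated by (3)–(6), the assertions are polynomial identities in $k$ and the symbols $w,g,r,r_2,\dots$ The substitution $(w,K,g)\to(kw,K/k,g/k)$ reduces $k\neq0$ to $k=1$, and the case $k=0$ follows by continuity. So let $k=1$.

*Step 1. Rules of differentiation.* By (4), $\partial_\xi(\partial_\eta+js)=(\partial_\eta+js)\partial_\xi+jKw$. Applying this to $s,s_2,s_3,v,v_1$ and using (3)–(6), we get

$$\begin{aligned}&w_\xi=rw,\quad r_\xi=r_2-3r^2,\quad r_{2\xi}=r_3-2rr_2,\quad r_{3\xi}=r_4-rr_3,\\&s_\xi=Kw,\quad s_{2\xi}=7Kws,\quad s_{3\xi}=9Kws_2,\quad r_{4\xi}=s_{4\xi}=10Kws_3,\\&u_\xi=u_1-2ru,\quad u_{1\xi}=u_2-ru_1,\quad v_\xi=wsg-\tfrac23w^2r_3,\\&v_{1\xi}=2Kwv+ws_2g-\tfrac{10}3w^2sr_3-6Kw^3r_2,\\&u_{2\xi}=v_{2\xi}=3Kwv_1+ws_3g-4w^2s_2r_3-54Kw^3sr_2-42K^2w^4r.\end{aligned}\tag{10}$$

The starred rules hold as well. In particular $w_{\xi\xi}=w(r_2-2r^2)$ and $w_{\xi\eta}=w(rs+Kw)$. With $Q=P^*$ and $T=P+Q$,

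$$\begin{aligned}G_\xi&=wrg-\tfrac23w^2s_3+3Kw^3r,\\T_\xi&=u_1-2ru+wsg+w^2(\tfrac13r_3+2rs_2)+7Kw^3s,\\m_\xi&=wu_2+w^3(\tfrac13r_4+\tfrac23rr_3+2r_2s_2)+30Kw^4rs+4K^2w^5,\\m_\eta&=wsu_1+2Kw^2u+w^2r_2g+w^3(sr_3-\tfrac43rs_3+2rss_2)+Kw^4(3r_2+4s^2).\end{aligned}\tag{11}$$

*Step 2. The derivative of $I$.* The Hamiltonian is $\frac12(X+Y)$, where $Y=\pi_2^2+2w_\eta\pi_1+Q$. Hence

$$\xi'=\pi_1+w_\eta,\qquad \pi_1'=w_{\xi\xi}\pi_2-w_{\xi\eta}\pi_1-\tfrac12T_\xi,$$

$$\eta'=\pi_2-w_\xi,\qquad \pi_2'=w_{\xi\eta}\pi_2-w_{\eta\eta}\pi_1-\tfrac12T_\eta.$$

On the zero level of energy,

$$\pi_1^2=X+2w_\xi\pi_2-P,\qquad \pi_2^2=-X-2w_\eta\pi_1-Q.\tag{12}$$

From (10), $P_\eta-4w_\xi w_{\xi\eta}-2w_\eta w_{\xi\xi}=G_\xi$. Together with (12) this gives

$$X'=G_\xi\pi_2-G_\eta\pi_1+\langle\ell\rangle,\qquad \ell=w_\eta P_\xi+2w_{\xi\eta}P.$$

Differentiate (8), for the moment with arbitrary $S$, and remove the squares of the momenta by (12). The terms $X\pi_1$ and $X\pi_2$ cancel, leaving

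$$\tfrac12I'=\langle\ell+M\rangle X+(E-E^*)\pi_1\pi_2+(\hat\sigma^*-S_\xi)\pi_1+(\hat\sigma-S_\eta)\pi_2+Z-Z^*,\tag{13}$$

where

$$M=2w_\xi G_\xi+Gw_{\xi\xi}-m_\eta,\qquad E=m_\xi-w_\eta G_\xi,\qquad Z=w_\xi S_\eta+MQ+\tfrac12m^*T_\xi,$$

$$\hat\sigma=PG_\xi+\tfrac12GT_\xi+w_\eta m_\xi-w_\xi m_\eta+mw_{\xi\eta}-m^*w_{\xi\xi}+2w_\xi M^*.$$

*Step 3. The quadratic terms.* By (10) and (11),

$$\begin{aligned}\ell&=wsu_1+2Kw^2u+w^3s(r_3+2rr_2)+2Kw^4r_2,\\M&=-wsu_1-2Kw^2u-w^3s(r_3+2rs_2)+Kw^4(4r^2-4s^2-2r_2),\\E&=wu_2-w^2rsg+w^3\big(\tfrac13r_4+\tfrac23\langle rr_3\rangle+2r_2s_2\big)+27Kw^4rs+4K^2w^5.\end{aligned}$$

Thus $\ell+M=2w^3rs(r_2-s_2)+4Kw^4(r^2-s^2)$, so $\langle\ell+M\rangle=0$. Also $E=E^*$, because $u_2=v_2$ and $r_4=s_4$.

*Step 4. The linear terms.* Inserting (11) and the value of $M^*$ in $\hat\sigma$ gives exactly (9). Differentiating (9) by the rules (10),

$$\begin{aligned}\sigma_\xi={}&u_2\big(\tfrac12wg+2w^2rs+\tfrac52Kw^3\big)+\big\langle3Kw^3ru_1-w^2s_3u_1-6Kw^3s_2u\big\rangle\\&+g^2\big(w^2rs+\tfrac12Kw^3\big)+g\big(\tfrac16w^3r_4+\tfrac13w^3\langle rr_3\rangle+19Kw^4rs+4K^2w^5\big)\\&+w^4\big(\tfrac43rsr_4+4rsr_2s_2-\tfrac{10}9r_3s_3-\langle2rr_2s_3+\tfrac23sr_2r_3\rangle\big)\\&+Kw^5\big(\tfrac56r_4+76r^2s^2-8r_2s_2+\langle\tfrac23rr_3-2s^2r_2\rangle\big)+96K^2w^6rs+\tfrac{23}2K^3w^7.\end{aligned}$$

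This expression is invariant under the star, so $\sigma_\xi=(\sigma^*)_\eta$. Therefore $S$ exists, and the linear terms of (13) vanish.

*Step 5. The free term.* With $S_\eta=\sigma$,

$$\begin{aligned}Z={}&\tfrac12wu_1v_1-2Kw^2uv+w^3rs\big(u_2+\tfrac12g^2\big)+6Kw^5rsg\\&+\Big\langle u_1\big[\tfrac12w^2rg-wsv+w^3(\tfrac16s_3+sr_2-ss_2)+\tfrac72Kw^4r\big]\Big\rangle\\&+\Big\langle w^4g(\tfrac16rr_3+r^2s_2)-u\big[w^3r(s_3+2sr_2)+2Kw^4(s_2+2r^2)\big]\Big\rangle\\&+w^5\Big[\tfrac13rsr_4+2rsr_2s_2+\tfrac12(\tfrac13r_3+2rs_2)(\tfrac13s_3+2sr_2)-\langle rr_2s_3+2rsr_2^2\rangle\Big]\\&+Kw^6\Big[38r^2s^2-2r_2s_2+\langle\tfrac76rr_3+7r^2s_2-4r^2r_2\rangle\Big]+\tfrac{51}2K^2w^7rs.\end{aligned}$$

Hence $Z=Z^*$ and $I'=0$. ∎

**Notes.**

1. The magnetic field of (7) is $\Omega=k(w_{\xi\xi}+w_{\eta\eta})$. If $\Omega\not\equiv0$, the system is irreversible. No point transformation, change of gauge or position-dependent change of time can then make it reversible.
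2. For given $w$, conditions (5), (6) are affine in $(g,u,v)$. By (5) and (10), a solution is determined by the six values of $g,u,v,u_1,v_1,u_2$ at one point.
3. For $k=0$, $g$ is constant, $G=gw$, and $\mathcal R=gw(u_2-v_2)$. So (6) implies the resolving equation.

## 3 The new solutions

### 3.1 The generic restricted case

Take

$$\begin{aligned}A(p)&=a_0+a_1p+a_2p^2+a_3p^3+a_4p^4+\varepsilon b_3p^5+\varepsilon^2b_2p^6+\varepsilon^3b_1p^7+\varepsilon^4b_0p^8,\\C(p)&=c_0+c_1p+c_2p^2+\varepsilon d_1p^3+\varepsilon^2d_0p^4.\end{aligned}\tag{14}$$

From now on the star also exchanges $p\leftrightarrow q$, $a_i\leftrightarrow b_i$ and $c_i\leftrightarrow d_i$, with $b_4=a_4$ and $d_2=c_2$. Put $B=A^*$ and $D=C^*$. Fix branches $\alpha=A^{1/4}$, $\beta=B^{1/4}$, write $\sqrt A=\alpha^2$, $\sqrt B=\beta^2$, and set

$$d\xi=\frac{dp}\alpha,\qquad d\eta=\frac{dq}\beta,\qquad w=\frac{\alpha\beta}{(1-\varepsilon pq)^2}.\tag{15}$$

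**Theorem 2.** *For all values of the constants, (15) satisfies (4) with $K=2\varepsilon$. The general solution of (5), (6) has $v=u^*$ and is as follows. For $\varepsilon\neq0$,*

$$g=\nu-\frac{k^2r_4}{30\varepsilon},\qquad u=\frac C{\sqrt A}+\frac{\nu r_2}{14\varepsilon}-\frac{k^2}{30\varepsilon}\big(wrs_3+18\varepsilon w^2s_2\big).\tag{16}$$

*For $\varepsilon=0$, $g=\nu-k^2(4a_4pq+b_3p+a_3q)$ and $u=U/\sqrt A$, where*

$$\begin{aligned}U={}&C+\tfrac14\nu(qA_p+b_3p^3)\\&-k^2\Big[(2a_4q^2+b_3q)\big(A+\tfrac14pA_p\big)+\tfrac18a_3q^2A_p+\tfrac1{16}(8a_4b_2+b_3^2)p^4+\tfrac12a_3b_2p^3\Big].\end{aligned}\tag{17}$$

**Proof.** Let $\delta=1-\varepsilon pq$ and $\mathcal D=\delta^2\partial_p$. Then $(\log w)_{\xi\eta}=2\varepsilon w$, and (3) gives

$$4r_j=(\delta^2/\alpha)^{4-j}\,\mathcal D^j(A/\delta^8)\qquad(r_1=r).$$

Similarly $u_2=\mathcal D^2(C/\delta^4)$ for $u=C/\sqrt A$.

In the variable $z=p/\delta$ we have $\mathcal D=\partial_z$ and $p^i\delta^{-2n}=z^i(1+\varepsilon qz)^{2n-i}$. Expanding in a Taylor series in $z$ gives

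$$\mathcal D^n\big(p^i\delta^{-2n}\big)=\frac{n!}{\delta^n}\sum_l\binom il\binom{2n-i}{n-i+l}p^l(\varepsilon q)^{n-i+l}.$$

For $\varepsilon\neq0$, the starred operator applied to $\varepsilon^{n-i}q^{2n-i}\delta^{-2n}$ gives the same sum. This is how the terms of $A,B$ are paired in (14) for $n=4$, and those of $C,D$ for $n=2$. Hence $r_4=s_4$, and $(g,u,v)=(0,C/\sqrt A,D/\sqrt B)$ solves the homogeneous form of (5), (6). Both facts extend to $\varepsilon=0$ by continuity.

Let $\varepsilon\ne0$. The first two lines of (10) use only (4), and they give (5). The term $r_2/(7K)$ has $\eta$-derivative $w_\xi$ and contributes $r_4/(7K)$ to $u_2$, as (6) requires. The $k^2$-terms of $u$, $v$, $wg$ are the $\xi\xi$-, $\eta\eta$- and $\xi\eta$-derivatives of $-k^2r_4/(150K^2)$. So they satisfy the first two equations of (6). Their contribution to $u_2$ is

$$-\frac{k^2}{15K}\big(wr_3s_3+54Kw^2r_2s_2+567K^2w^3rs+63K^3w^4\big),$$

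which is invariant under the star.

Let $\varepsilon=0$. Then (5) reads $g_p=-k^2B_{qqq}/6$, and (6) reads $U_q=Ag_p+\frac14A_pg$ and $U_{pp}=(U_{pp})^*$, each with its starred form. The first two are immediate. The last follows from

$$\begin{aligned}U_{pp}={}&2c_2+\nu\big(6a_4pq+\tfrac32\langle b_3p\rangle\big)\\&-k^2\Big[48a_4^2p^2q^2+\tfrac{21}2a_3b_3pq+\big\langle24a_4b_3p^2q+(6a_4b_2+\tfrac34b_3^2)p^2+3a_3b_2p\big\rangle\Big].\end{aligned}$$

In both cases there are six independent constants $\nu,c_0,c_1,c_2,d_0,d_1$. By Note 2 the solution is the general one. ∎

The coefficients of (5) and (10) are regular at $\varepsilon=0$. So (16) tends to (17) as $\varepsilon\to0$ if the six initial values of Note 2 are held fixed.

For $\varepsilon=0$ the Lagrangian (7) is

$$\begin{aligned}L={}&\frac12\Big(\frac{p'^2}{\sqrt A}+\frac{q'^2}{\sqrt B}\Big)+\frac k4\Big(\frac{A_p}{\sqrt A}q'-\frac{B_q}{\sqrt B}p'\Big)\\&-\frac12\Big\langle\frac U{\sqrt A}+\frac{k^2\sqrt B}{16A}\big(4AA_{pp}-A_p^2\big)\Big\rangle.\end{aligned}\tag{18}$$

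For $k=0$ this is the master system. The ingredients of the integral (8) are

$$\begin{gathered}P=\frac U{\sqrt A}+\frac{k^2}4\sqrt B\,A_{pp},\qquad G=\alpha\beta g,\qquad m=\beta\Big[U_p+k^2\big(\tfrac1{12}\sqrt{AB}\,A_{ppp}+\tfrac18A_pB_{qq}\big)\Big],\\S=\sqrt{AB}\,\big(\tfrac14g^2+\tfrac12k^2U_{pp}+\tfrac1{16}k^4A_{pp}B_{qq}\big)+\Pi.\end{gathered}\tag{19}$$

Here $\Pi(p,q)$ is the polynomial determined by $\Pi_p=(\Pi_q)^*$ and

$$\Pi_q=\tfrac12gU_p-k^2\big(\tfrac16B_{qqq}U+\tfrac14A_{pp}(U^*)_q-\tfrac1{16}gA_pB_{qq}\big)+k^4B_q\big(\tfrac12a_4A-\tfrac1{32}A_{pp}^2\big).$$

Formula (17) contains the terms that come from adding $-k^2a_4p^2q^2$ to the generating function. In [8] such a product forces $A$ and $B$ to be even. Here it is accompanied by gyroscopic forces, and $A,B$ remain arbitrary.

### 3.2 Dynamics: the unrestricted generalization

Write $(\lambda_1,\dots,\lambda_6)=(\nu,c_0,c_1,c_2,d_0,d_1)$. Then $\Phi=\Phi_0+\sum\lambda_i\Phi_i$, where $\Phi_0$ is proportional to $k^2$. The gyroscopic term does not involve the $\lambda_i$. So the coupling-constant metamorphosis of [16], in the form used in [8], still applies.

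**Theorem 3.** *Let $\mu_i,h_i$ be arbitrary constants and $\Lambda=\sum\mu_i\Phi_i$. On a simply connected domain where the data of Theorem 2 are regular and $w\Lambda\neq0$, the system*

$$L=\frac\Lambda2\big(\dot\xi^2+\dot\eta^2\big)+k\big(w_\xi\dot\eta-w_\eta\dot\xi\big)-\frac{\Phi_0+\sum h_i\Phi_i}{2\Lambda}\tag{20}$$

*has a quartic integral, valid for all initial conditions and independent of its energy $\mathcal H$. It is obtained from (8) by substituting $\xi'=\Lambda\dot\xi$, $\eta'=\Lambda\dot\eta$ and $\lambda_i=h_i-2\mu_i\mathcal H$.*

**Proof.** For $\lambda_i=h_i-2\mu_ih$, the Hamiltonian of (7) equals $\Lambda(\mathcal H-h)$. On the level $\mathcal H=h$ the two flows therefore agree, with $dt=\Lambda\,d\tau$. So (8) is conserved for every $h$.

Normalize $S$ to vanish at a fixed point. Give the momenta weight 1 and the $\lambda_i$ weight 2. Then $I$ is a polynomial of weight at most 4, so it stays quartic when $h$ is replaced by $\mathcal H$.

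Over a fixed point, consider a circle of velocities on which $\mathcal H$ is constant. On it $I$ has a nonzero fourth harmonic, coming from $\xi'^4$. Hence $I$ is independent of $\mathcal H$. ∎

The system (20) has **23 parameters**: the nine $a_i,b_i$, the twelve $\mu_i,h_i$, and $\varepsilon,k$. We count them as the 21 of the master system are counted, without removing shifts and scalings.

### 3.3 Extension of the 16-parameter system

Now let $k=0$ and $a_1=a_3=b_1=b_3=c_1=d_1=0$. Then $A,B,C,D$ are even and depend on $\varepsilon$ only through $\varepsilon^2$.

**Theorem 4.** *Let*

$$W=\frac\nu{2\varepsilon}\log\frac{1+\varepsilon pq}{1-\varepsilon pq}-\frac N{\varepsilon^2}\log(1-\varepsilon^2p^2q^2),$$

$$u=\frac{AW_{pp}+\frac14A_pW_p+N(b_2p^4+2\varepsilon^2b_0p^6)+C}{\sqrt A},\qquad v=u^*,\qquad G=W_{\xi\eta}.\tag{21}$$

*Then (2) holds for every real value of $\varepsilon^2$, and (1) is a restricted integral.*

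**Proof.** The functions (21) are the second derivatives of $W$ plus functions of one variable, so they come from a generating function.

First allow general $A,B$, with $k=0$ and $\varepsilon\neq0$. Put $W_\varepsilon=-\varepsilon^{-1}\log\delta$. Then $\partial_\xi\partial_\eta W_\varepsilon=w$ and

$$\frac{r_2}{14\varepsilon}=\partial_\xi^2W_\varepsilon+\frac{A_{pp}}{56\varepsilon\sqrt A}.$$

Absorb in $C$ the polynomial $(2a_2+6a_3p+12a_4p^2+6\varepsilon b_3p^3+2\varepsilon^2b_2p^4)/(56\varepsilon)$, and in $D$ its starred form. By Theorem 2 and Note 3, equation (2) has a solution $F_\varepsilon$ with $G=w$ and

$$u=\partial_\xi^2W_\varepsilon+\frac{b_3p^3+2\varepsilon b_2p^4+3\varepsilon^2b_1p^5+4\varepsilon^3b_0p^6}{4\sqrt A}.\tag{22}$$

Let $F_C$ correspond to $u=C/\sqrt A$, $v=D/\sqrt B$, $G=0$. Then $F_C$ and $F_\varepsilon+F_C$ are solutions too.

In the even case, $F_\varepsilon$ and $F_{-\varepsilon}$ are solutions in the same coordinates $\xi,\eta$. The function $(F_\varepsilon-F_{-\varepsilon})/\varepsilon$ is the coefficient of $N$ in (21). It is again of the form (22), now in the variables $p^2,q^2$, with $\varepsilon^2$ in place of $\varepsilon$ and with the polynomials $16p^4A$, $16q^4B$. These polynomials have the structure (14), so this function also solves (2).

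Thus the quadratic form $\mathcal R$ vanishes on $F_{\pm\varepsilon}$, $F_C$, $F_{\pm\varepsilon}+F_C$ and $F_\varepsilon-F_{-\varepsilon}$. By polarization it vanishes on their linear span, which contains (21). The derivatives of $W$ are rational in $\varepsilon^2$, so the identity also holds for $\varepsilon^2\le0$. ∎

For $\varepsilon=0$ we have $W=\nu pq+Np^2q^2$ and

$$\sqrt A\,u=\tfrac12\nu pq(2a_4p^2+a_2)+N\big[q^2(4a_4p^4+3a_2p^2+2a_0)+b_2p^4\big]+c_2p^2+c_0,$$

which is the system of [8]. All five of its energy-like parameters $\nu,N,c_0,c_2,d_0$ survive for $\varepsilon\neq0$. The argument of Theorem 3 then gives an unrestricted system with **17 parameters**, where the energy constant is included as in [8]. This extension is reversible; I do not claim a gyroscopic version of it.

### 3.4 Special cases

#### 3.4.1 A charged particle with an elliptic potential

Let $\wp$ be the Weierstrass function with invariants $g_2,g_3$ and half-periods $\omega_0=0$, $\omega_1$, $\omega_2=\omega_1+\omega_3$, $\omega_3$. Write $x,y$ for $\xi,\eta$ and take

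$$\varepsilon=-1,\qquad p=\wp(x),\qquad q=-1/\wp(y),\qquad A=(4p^3-g_2p-g_3)^2.$$

Then $w=\wp(x-y)-\wp(x+y)$. The terms with $C,D$ span the constants and the four functions $\wp(x+\omega_i)+\wp(y+\omega_i)$. In particular we may take $\Lambda=1$.

Put $\Sigma=\wp(x-y)+\wp(x+y)$. The differential equation of $\wp$ gives

$$\Sigma_x=-w_y,\qquad r_2=6\Sigma+2r^2,\qquad r_3=36r\Sigma-6ws,$$

$$wrs=g_2-3\Sigma^2-w^2,\qquad w^2\langle r^2\rangle=2\Sigma^3+6\Sigma w^2-2g_2\Sigma-4g_3.$$

The triple $(g,u,v)=(1,-\Sigma,-\Sigma)$ solves the homogeneous form of (5), (6), so it may replace the $\nu$-term. Formula (16) gives $\Phi_0=k^2(-8\Sigma^3+\frac{16}5g_2\Sigma+\frac85g_3)$. Hence

$$L=\tfrac12(\dot x^2+\dot y^2)+k(w_x\dot y-w_y\dot x)+4k^2\Sigma^3-b\Sigma-\sum_{i=0}^3\kappa_i\big[\wp(x+\omega_i)+\wp(y+\omega_i)\big]\tag{23}$$

has a quartic integral for all $k,b,\kappa_i$. Its magnetic field is $\Omega=12k[\wp^2(x-y)-\wp^2(x+y)]$.

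For $k=0$ this is Inozemtsev's two-particle system [3]. When all $\kappa_i=0$ it is an elliptic case of the magnetic system of [11], which has a quadratic integral.

To get a real system, take $\omega_1$ real and $\omega_3$ imaginary, and replace $y$ by $y+\omega_3$. The particle then moves in the square $0<x,y<\omega_1$, and $w,\Sigma$ are smooth on the closed square.

**Theorem 5.** *Let $k\neq0$ and let all $\kappa_i>0$. Every integral of this real system that is a polynomial of degree at most three in the velocities is an affine function of the energy.*

**Proof.** Let $J$ be such an integral, of degree $d\ge1$, with leading part $J_d$. Multiply the initial velocity by $c\to\infty$ and rescale time by $c$. The magnetic force and the smooth part of the potential force become $O(1/c)$. The repulsive inverse-square terms become elastic walls. Away from the corners the motion therefore tends to that of the billiard in the square, and $J_d$ is an integral of this billiard.

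Being conserved by free motion, $J_d$ is a polynomial in $\dot x$, $\dot y$ and $x\dot y-y\dot x$. It is invariant under reflection in each wall, hence under translation by $2\omega_1$ in $x$ and in $y$. So its coefficients are constant, and it is even in $\dot x$ and in $\dot y$. This forces $d=2$.

Subtract a multiple of the energy. Since degree one is impossible, what remains is either a constant or a multiple of $\dot x^2+f_1\dot x+f_2\dot y+f_0$. In the second case, the quadratic terms of its time derivative give

$$f_{1x}=f_{2y}=0,\qquad 2\Omega+f_{1y}+f_{2x}=0.$$

Then $\Omega_{xy}\equiv0$, which is false. ∎

So the quartic integral is not reducible to integrals of lower degree.

#### 3.4.2 Systems of the Bozis type and systems on the sphere

In (18) take $A=p^4+a_2p^2+a_1p+a_0$, $B=(1-q^2)^2$ and $q=\sin\eta$. Put $\psi=A_p/(4\sqrt A)-p$. Up to a total derivative, the gyroscopic term is $k\psi\cos\eta\;\eta'$. After the constants $c_i,d_i$ are renamed,

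$$\Phi=\nu\psi\sin\eta-k^2\psi\,(\psi\cos^2\eta+2p)+\frac{c_0+c_1p}{\sqrt A}+c_2\Big(\frac{p^2}{\sqrt A}-1\Big)+\frac{d_0+d_1\sin\eta}{\cos^2\eta}.\tag{24}$$

With $\sqrt A=1-p^2$, $p=\sin x$, $\eta=y$ and $\Lambda=1$ we obtain a gyroscopic generalization of the Bozis-type potential of [7, 8]:

$$\begin{aligned}L={}&\tfrac12(\dot x^2+\dot y^2)-2k\sin x\cos y\;\dot y-2k^2\sin^2x\sin^2y\\&-b\sin x\sin y-\frac{c_0+c_1\sin x}{\cos^2x}-\frac{d_0+d_1\sin y}{\cos^2y}.\end{aligned}$$

If $k\neq0$, $c_0>|c_1|$ and $d_0>|d_1|$, the proof of Theorem 5 applies to this system in the square $|x|,|y|<\pi/2$.

Next let $A$ be even and positive on $\mathbb R$, and put $c_1=d_0=d_1=0$ in (24). Choose

$$\Lambda=\frac{\mu_1}{\sqrt A}+\mu_2\Big(\frac{p^2}{\sqrt A}-1\Big)+\mu_3\psi\sin\eta,$$

with $\mu_1>0$ and $\mu_2,\mu_3$ small. *Then (20) and its quartic integral are real-analytic on the sphere $S^2$.*

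Indeed, (19) is regular and single-valued on the cylinder $p\in\mathbb R$, $\eta\in\mathbb R/2\pi\mathbb Z$. Near $p=\pm\infty$ use polar coordinates $\rho=e^{-|\xi|}$ and $\eta$. There $1/p$ is $\rho$ times a nonvanishing analytic function of $\rho^2$, and $\psi$ is $\rho^3$ times an analytic function of $\rho^2$. So $\Lambda/\rho^2$ is analytic and positive at the pole. Likewise $\Phi/\rho^2$ and $\psi\,d(\sin\eta)$ are analytic there. The integral extends over the poles by composition with the flow, and remains a quartic polynomial in the velocities.

For $k\neq0$ and $a_2^2\neq4a_0$ the magnetic field is not identically zero. These systems are irreversible extensions of the spherical families in [5, 6].

### 3.5 Application to rigid body dynamics

Consider a body with principal moments of inertia $1,1,\frac12$ and Hamiltonian

$$H=\tfrac12(J_1^2+J_2^2+2J_3^2)-2l(\gamma)J_3+V(\gamma),$$

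where $\gamma=(\sin\theta\sin\varphi,\sin\theta\cos\varphi,\cos\theta)$. On the level $J\cdot\gamma=0$ the reduced Lagrangian is

$$\tfrac12\big[\dot\theta^2+\Lambda_0(\dot\varphi+2l)^2\big]-V,\qquad \Lambda_0=\frac{\sin^2\theta}{1+\sin^2\theta}.$$

Two choices in (20), (24) produce this form, up to an additive constant.

1. Take $A=p^4+p^2$, $p=\cos^2\theta/(2\sin\theta)$, $\eta=\varphi$ and $\Lambda=\Lambda_0$. Then $\psi=\Lambda_0\sin\theta$, $l=\frac12k\gamma_2$, and
$$V=-\tfrac12k^2\gamma_3^2+\kappa_1\gamma_1+\frac{\kappa_2}{\gamma_3^2}+\frac{\kappa_3}{\sqrt{1-\gamma_3^2}}+\frac{2-\gamma_3^2}{\gamma_2^2}\Big(\kappa_4+\frac{\kappa_5\gamma_1}{\sqrt{1-\gamma_3^2}}\Big).$$

2. Take $A=(p-\frac14)^3(p+\frac34)$, $p=\frac14+\cos^4\theta/(4\sin^2\theta)$, $\eta=2\varphi+\frac\pi2$ and $\Lambda=\Lambda_0/4$. Then $\psi=-\frac12\Lambda_0\sin^2\theta$, $l=k\gamma_1\gamma_2$, and
$$V=\tfrac12k^2(\gamma_3^4-\gamma_3^2)+\kappa_1(\gamma_1^2-\gamma_2^2)+\frac{\kappa_2}{\gamma_3^2}+\kappa_3\Big(\frac1{\gamma_3^4}-\frac1{\gamma_3^6}\Big)+(2-\gamma_3^2)\Big(\frac{\kappa_4}{\gamma_1^2}+\frac{\kappa_5}{\gamma_2^2}\Big).$$

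By Theorem 3, both problems have a quartic integral on the level $J\cdot\gamma=0$. For $k=0$ they are the two cases of [7]. The first, with all $\kappa_i=0$, is Sokolov's case [13]. Gyroscopic cases of this kind were found by direct methods in [14, 15], and I claim no priority for these two. They are now seen to belong to the same family as (23).

The following table compares the many-parameter families, each counted as in its source.

| System | Parameters | Gyroscopic forces |
|---|---|---|
| Yehia 2006 [7] | 21 | no |
| Yehia 2012 [8] | 16 | no |
| Yehia and Hussein [9] | 7 to 16 | no |
| Theorem 4, containing [8] | 17 | no |
| Theorem 3, containing [7] | 23 | yes |
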